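\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title{Triangles in multiply intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is \emph{$r$-wise intersecting} if any $r$ of its members have a common element. An \emph{$(r+1)$-triangle} in such a family is a collection of $r+1$ members with empty intersection. Nagy and Patk\'os (Mathematika, 2022) conjectured that, for each $r\ge2$ and all large $n$, the Brace--Daykin family has the most triangles among the $r$-wise intersecting families of subsets of an $n$-element set. In this paper, we settle the conjecture for every $r$. It is false for $r=2$. For $r\ge3$ it holds for all $n\ge r+1$, and we find all extremal families.
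\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and $2^V$ for the power set of $V$. A family $\F\subset 2^{[n]}$ is \emph{$r$-wise intersecting} if any $r$ of its members, not necessarily distinct, have a common element. It is \emph{non-trivial} if no element lies in all its members. An \emph{$(r+1)$-triangle} consists of $r+1$ sets with empty intersection, any $r$ of which have a common element. We denote the number of $(r+1)$-triangles in $\F$ by $N_r(\F)$.

The basic non-trivial examples are the following. For $X\subset[n]$ with $|X|=r+1$, put
$$\F_X:=\{A\subset[n]: |A\cap X|\ge r\},\qquad \F'_X:=\{A\subset[n]: |A\cap X|=r\}.$$
A classical theorem says that $\F_X$ is as large as possible.

\begin{thm}[Brace and Daykin \cite{BD}]\label{thmbd}
If $r\ge3$ and $\F\subset2^{[n]}$ is non-trivial and $r$-wise intersecting, then $|\F|\le(r+2)2^{n-r-1}$.
\end{thm}

The sizes of multiply intersecting families have been studied extensively; see \cite{FWYZ} for the recent determination of the largest $r$-wise $t$-intersecting families. Nagy and Patk\'os proposed to count triangles instead of sets. They solved this problem for $k$-uniform families when $n$ is large compared to $k$.

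\begin{thm}[Nagy and Patk\'os \cite{NP}]
Let $k\ge r\ge2$ and $n\ge4k^{r(r+1)}$. Among the $r$-wise intersecting families of $k$-subsets of $[n]$, the family of all $k$-sets in $\F_X$ has the largest number of $(r+1)$-triangles.
\end{thm}

Liao, Cao and Lu \cite{LCL} extended this to $r$-wise $t$-intersecting families, and lowered the threshold to $n\ge k^4$ for $r=2$, $k\ge3$. Both papers bound the number of triangles by products of sizes of subfamilies. This works when almost every tuple of $k$-sets has empty intersection. In $2^{[n]}$ only an exponentially small proportion of the tuples do, and Nagy and Patk\'os left that case as a conjecture.

\begin{conj}[Nagy and Patk\'os \cite{NP}]\label{conj}
For every $r\ge2$ there is $n_0(r)$ such that, for $n\ge n_0(r)$, every $r$-wise intersecting $\F\subset2^{[n]}$ satisfies $N_r(\F)\le N_r(\F_X)$.
\end{conj}

A triangle in $\F_X$ has one member missing $x$ for each $x\in X$, and each element outside $X$ may belong to any proper subcollection of the triangle. Thus $N_r(\F_X)=(2^{r+1}-1)^{n-r-1}$. To our knowledge, no case of the conjecture was known. Our main result proves it for all $r\ge3$, with no largeness assumption on $n$.

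\begin{thm}\label{thmmain}
Let $r\ge3$ and $n\ge r+1$. If $\F\subset2^{[n]}$ is $r$-wise intersecting, then
$$N_r(\F)\le(2^{r+1}-1)^{n-r-1}.$$
Equality holds if and only if $\F'_X\subset\F\subset\F_X$ for some $(r+1)$-element set $X\subset[n]$.
\end{thm}

The condition $r\ge3$ cannot be dropped. For $r=2$ the conjectured value $7^{n-3}$ is wrong by a constant factor.

\begin{thm}\label{thmtwo}
Let $n\ge6$. The maximum of $N_2(\F)$ over all intersecting $\F\subset2^{[n]}$ is at least $\frac{60}{49}\cdot7^{n-3}$ and less than $\frac74\cdot7^{n-3}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmtwo}]
The ten triples
$$123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246$$
pairwise intersect and cover each pair in $[6]$ twice. Let $\mathcal D$ consist of these triples and all subsets of $[6]$ of size at least $4$. Then $\mathcal D$ is intersecting. A set of size $0,1,2,4,5,6$ is contained in $32,21,13,4,2,1$ members of $\mathcal D$, respectively. A triple is contained in $8$ members if it is listed, and in $7$ otherwise. By inclusion--exclusion, the number of ordered triples of members of $\mathcal D$ with empty intersection is
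$$32^3-6\cdot21^3+15\cdot13^3-10(8^3+7^3)+15\cdot4^3-6\cdot2^3+1=2520.$$
Hence $\{A\subset[n]:A\cap[6]\in\mathcal D\}$ has $420\cdot7^{n-6}=\frac{60}{49}7^{n-3}$ triangles. Lemma~\ref{lemthree} below gives the upper bound $0.0305\cdot7^n/6<\frac747^{n-3}$.
\end{proof}

We do not determine the exact maximum for $r=2$.

Theorem~\ref{thmmain} is proved in the next section, by induction on $r$. We fix one member of a triangle and resample the others on its complement. Their possible traces there form cross-intersecting families. Either these families have a common element, or we gain a constant factor. If there is nothing to gain, then the common elements form a set $X$ with $\F\subset\F_X$. The main difficulty is that the induction starts at $r=2$, where the statement is false. We prove by Fourier analysis that it fails there by a small enough factor for the gains at $r=3$ to make up for it.

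\section{Proof of Theorem~\ref{thmmain}}

\subsection{Preliminaries}

We pass to complements and put $m=r+1$. A \emph{complex} on a finite set $V$ is a non-empty down-closed family $\G\subset2^V$, and its members are \emph{faces}. It is \emph{$s$-wise union} if $V$ is not a union of $s$ faces. Equivalently, the up-set $\G^c:=\{V\setminus B:B\in\G\}$ is $s$-wise intersecting. An \emph{edge} of $\G$ is a $2$-element subset of $V$ that is not a face. A \emph{clique} is a set all of whose pairs are edges.

A \emph{covering} is a tuple $(B_1,\ldots,B_m)$ of sets with union $V$. It is \emph{good} if all $B_i$ are faces. In a uniformly random covering, each $x\in V$ independently chooses a uniformly random non-empty set $\{i:x\in B_i\}$. Let $\Phi_m(\G)$ be the probability that this covering is good. Put
$$p_m:=\Pr(x\notin B_i)=\frac{2^{m-1}-1}{2^m-1},\qquad t_m:=\frac{m!}{(2^m-1)^m}.$$
We shall prove the following.

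\begin{thm}\label{thmcx}
Let $m\ge4$, and let $\G$ be an $(m-1)$-wise union complex with no clique of size $m$. Then $\Phi_m(\G)<t_m$.
\end{thm}

To deduce Theorem~\ref{thmmain}, let $\F\neq\emptyset$ and let $\G$ be generated by the complements of the members of $\F$. Then $m!\,N_r(\F)\le(2^m-1)^n\Phi_m(\G)$. So the inequality in Theorem~\ref{thmmain} is strict unless $\G$ has a clique $X$ of size $m$, in which case $\F\subset\F_X$. It remains to note that the sets lying in triangles of $\F_X$ are exactly the members of $\F'_X$. The same argument shows that Theorem~\ref{thmcx} for a given $m$ implies $\Phi_m\le t_m$ for \emph{all} $(m-1)$-wise union complexes.

Let $\mu_p$ be the product measure in which each element is present with probability $p$. For $\LL\subset2^U$, put $d(\LL):=|\LL|/2^{|U|}$. The first lemma is known. Part (i) is \cite[Theorem 2.38]{Gr}, and part (ii) is an instance of the comparison with lexicographic families used in \cite{EKL}.

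\begin{lem}\label{lembias}
Let $\F$ be an up-set and $0<p<1/2$.
\begin{enumerate}
\item[(i)] We have $\mu_p(\F)\le d(\F)^{\log_2(1/p)}$.
\item[(ii)] If $d(\F)\le9/32$, then $\mu_p(\F)\le p^2+p^4(1-p)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of (ii)]
Let $\mathcal K$ be the up-set generated by $\{1,2\}$, $\{1,3,4,5\}$ and $\{1,3,4\}\cup\{6,\ldots,j\}$. Then $d(\mathcal K)>9/32$. If (ii) fails, then $\mu_p(\F)>\mu_p(\mathcal K)$ for a large $j$. Add dummy elements, so that both families live on $[N]$ with $N\to\infty$. The layer $\lfloor pN\rfloor$ of $\F$ is then larger than that of $\mathcal K$. The layers of $\mathcal K$ are initial segments of the lexicographic order, and from level $j$ on each one is the upper shadow of the previous one. By the Kruskal--Katona theorem, the layer $\lfloor N/2\rfloor$ of $\F$ is at least as large as that of $\mathcal K$. In the limit we get $d(\F)\ge d(\mathcal K)$, a contradiction.
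\end{proof}

Next, the members of a random covering are negatively correlated.

\begin{lem}\label{lemneg}
For down-closed $\G_1,\ldots,\G_m\subset2^V$, we have $\Pr(B_i\in\G_i\text{ for all }i)\le\prod_i\mu_{p_m}(\G_i^c)$.
\end{lem}

\begin{proof}
We show that $\E\prod_i f_i(B_i)\le\prod_i\E f_i(B_i)$ for non-negative decreasing functions $f_i$. Averaging over one element at a time, we may assume $V=\{x\}$. Write $f_i=a_i+b_i1_{\{x\notin B_i\}}$ with $a_i,b_i\ge0$, and expand the product. The probability that $x$ is missed by $s$ given sets is $(2^{m-s}-1)/(2^m-1)\le p_m^s$, which gives the claim.
\end{proof}

Complexes $\LL_1,\ldots,\LL_s$ on $U$ are \emph{cross-union} if $Z_1\cup\dots\cup Z_s\ne U$ whenever $Z_i\in\LL_i$ for all $i$. A complex \emph{uses} $x$ if one of its faces contains $x$. The next lemma is the source of our gains.

\begin{lem}\label{lemcross}
Let $s\ge2$, and let $\LL_1,\ldots,\LL_s$ be cross-union complexes on $U$ with densities $d_i=d(\LL_i)$.
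\begin{enumerate}
\item[(i)] We have $d_i+d_j\le1$ for $i\ne j$, and $\prod_i d_i\le2^{-s}$.
\item[(ii)] If $s\ge3$ and $\prod_i d_i>\frac38\,2^{-s}$, then exactly one element of $U$ is used by none of the $\LL_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) No face of $\LL_i$ is the complement of a face of $\LL_j$. So $d_id_j\le1/4$, and at most one $d_i$ exceeds $1/2$.

(ii) Two unused elements would give $\prod_i d_i\le4^{-s}$, so we only need existence.

First let $s=3$. We show by induction on $|U|$ that $d_1d_2d_3\le3/64$ if every element is used. For $x\in U$, consider the families $\LL_i^0=\{Z\in\LL_i:x\notin Z\}$ and $\LL_i^1=\{Z\setminus\{x\}:x\in Z\in\LL_i\}$ on $U\setminus\{x\}$. Let $a_i$ and $b_i$ be their densities, so that $d_i=(a_i+b_i)/2$. If $\LL_1$ uses $x$, then $\LL_1^1,\LL_2^0,\LL_3^0$ are cross-union complexes, and similarly for the other indices.

Suppose that some $x$ is used by only one complex, say $\LL_1$. Then (i) gives
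$$d_1d_2d_3\le\tfrac18(a_2a_3+b_1a_2a_3)\le\tfrac18\big(\tfrac14+\tfrac18\big)=\tfrac3{64}.$$
Otherwise every element is used at least twice. Take any $x$, say used by $\LL_1$ and $\LL_2$, and put $P=a_1a_2a_3$. We may assume $P\ge3/64$, since $d_i\le a_i$. By (i), $a_1,a_2\le1-a_3$, and so $P\le4/27$. Any two of the $\LL_i^0$ together use all of $U\setminus\{x\}$, so the induction hypothesis gives $Pb_i/a_i\le3/64$ for each $i$. Therefore
$$d_1d_2d_3\le\frac P8\Big(1+\frac3{64P}\Big)^3.$$
The right-hand side is convex in $P$. It equals $3/64$ at $P=3/64$, and it is below $0.043<3/64$ at $P=4/27$.

Now let $s>3$ and $d_1\ge\dots\ge d_s$. Since $d_2\le1/2$, we have $d_1d_2d_i>3/64$ for every $i\ge3$. So some element $x_i$ is used by none of $\LL_1,\LL_2,\LL_i$. If two of the $x_i$ were different, we would get $d_1d_2d_3\le\frac14\cdot\frac14\cdot\frac12<\frac3{64}$. Thus they coincide.
\end{proof}

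For $m=4$ we need to improve on Theorem~\ref{thmbd}. We use the following consequence of a theorem of Davydov and Tombak \cite{DT}; see \cite[Fact 2]{GL} for this formulation. \emph{A maximal sum-free subset of $\mathbb F_2^n$ of size greater than $9\cdot2^{n-5}$ is either the non-zero coset of a hyperplane, or the preimage, under a linear surjection onto $\mathbb F_2^4$, of a set $\{v_0,\ldots,v_4\}$ of five vectors that span $\mathbb F_2^4$ and sum to zero.}

\begin{lem}\label{lemdt}
Let $\G$ be a $3$-wise union complex that contains all singletons and has no clique of size $4$. Then $\mu_{7/15}(\G^c)<0.2431$.
\end{lem}

\begin{proof}
By Lemma~\ref{lembias}(ii), it suffices to show that $d(\G)\le9/32$. Suppose not. Since $A\cap B\cap(A\triangle B)=\emptyset$, the family $\G^c$ is sum-free in $\mathbb F_2^V$, and so it lies in a set of one of the two types above. It contains $V$ and all the sets $V\setminus\{x\}$. A linear functional equal to $1$ on all these sets would vanish on all singletons, which is absurd. So $\varphi(\G^c)\subset\{v_0,\ldots,v_4\}$ for a linear surjection $\varphi$, where we may assume $\varphi(V)=v_0$.

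Every $\varphi(\{x\})$ is $0$ or $v_0+v_i$ with $i\in[4]$. By surjectivity there are $x_1,\ldots,x_4$ with $\varphi(\{x_i\})=v_0+v_i$. Any four of $v_0,\ldots,v_4$ are linearly independent, so for $i\ne j$ the vector $\varphi(V\setminus\{x_i,x_j\})=v_0+v_i+v_j$ is none of the five. Hence $\{x_1,\ldots,x_4\}$ is a clique, a contradiction.
\end{proof}

\subsection{Coverings by three faces}

The next lemma replaces the false inequality $\Phi_3\le t_3=0.0174\ldots$ at the start of the induction. We use standard facts on the biased Fourier expansion \cite{OD}. Step 1 of the proof is the spectral argument of Friedgut \cite{Fri}, and Step 3 follows the usual inductive proof of hypercontractivity.

\begin{lem}\label{lemthree}
If $\G$ is a $2$-wise union complex, then $\Phi_3(\G)\le0.0305$. If in addition $\G$ has an edge, then $\Phi_3(\G)\le0.0247$.
\end{lem}

\begin{proof}
Let $f$ be the indicator of $\G^c$, and put $p=p_3=3/7$. Expand $f=\sum_S\hat f(S)\prod_{x\in S}\chi_x$, where $\chi_x(A)=(1_{\{x\in A\}}-p)/\sqrt{p(1-p)}$. Put
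$$\mu=\mu_p(\G^c),\qquad w_d=\sum_{|S|=d}\hat f(S)^2,\qquad w_+=\sum_{d\ge4}w_d.$$
Then $w_1+w_2+w_3+w_+=\mu(1-\mu)\le1/4$. As $f$ is increasing, $f_x:=\hat f(\{x\})=\sqrt{p(1-p)}\,I_x\ge0$, where $I_x$ is the $\mu_p$-probability that $x$ is pivotal for $f$.

If $\mu\le0.31$, then $\Phi_3(\G)\le\mu^3<0.0305$ by Lemma~\ref{lemneg}. For $\mu\ge0.31$ we shall prove that
\begin{equation}\label{eqinf}
\Phi_3(\G)\le0.0305-\frac9{343}\sum_xI_x^3.
\end{equation}

\emph{Step 1: a lower bound on $w_1$.} Take two disjoint random sets, each with law $\mu_p$, chosen independently for different elements. They are never both in $\G^c$, so $\mu^2+\sum_{d\ge1}(-3/4)^dw_d=0$. Hence $\mu^2\le\frac34w_1-\frac9{16}w_2+\frac{27}{64}w_3+\frac{243}{1024}w_+$. Eliminating $w_3$, we get
\begin{equation}\label{eqhof}
w_1\ge w^*+3w_2+\tfrac9{16}w_+,\qquad\text{where }w^*:=\frac{91\mu^2-27\mu}{21}.
\end{equation}
In particular, $u:=\mu(1-\mu)-w^*=\frac{16}{21}\mu(3-7\mu)$ is non-negative, and $\mu\le3/7$.

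\emph{Step 2: the expansion.} Let $A_1,A_2,A_3$ be the complements of the members of a random covering, and write $\langle a,b,c\rangle=\E\,a(A_1)b(A_2)c(A_3)$. A product of one, two or three of the variables $\chi_x(A_1),\chi_x(A_2),\chi_x(A_3)$ has mean $0$, $-1/6$ or $-\sqrt3/8$, respectively. With $\ell=\sum_xf_x\chi_x$ and $g=f-\mu-\ell$, we get
$$\Phi_3(\G)=\mu^3+3\mu\sum_{d\ge1}\big(-\tfrac16\big)^dw_d-\frac9{343}\sum_xI_x^3+3\langle\ell,\ell,g\rangle+3\langle\ell,g,g\rangle+\langle g,g,g\rangle.$$
The third term is $\langle\ell,\ell,\ell\rangle$. Eliminating $w_3$, we see that the second term is at most
\begin{equation}\label{eqquad}
\mu\Big(-\frac{\mu(1-\mu)}{72}-\frac{35}{72}w_1+\frac7{72}w_2+\frac7{432}w_+\Big).
\end{equation}

We have $\langle\ell,\ell,g\rangle=\frac1{36}\sum_{x\ne y}f_xf_y\hat f(\{x,y\})$. In $\langle\ell,g,g\rangle$, a product $f_x\hat f(S)\hat f(T)$ appears in only two situations. If $S\triangle T=\{x\}$, its coefficient is $(-\frac16)^{|S\cup T|}$. If $x\in S=T$, its coefficient is $-\frac{\sqrt3}8(-\frac16)^{|S|-1}$, and this contribution is non-positive for odd $|S|$. By the Cauchy--Schwarz inequality, $3\langle\ell,\ell,g\rangle+3\langle\ell,g,g\rangle$ is at most
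$$\frac{\sqrt2}{12}w_1\sqrt{w_2}+\sum_{d\ge2}6^{-d}\sqrt{(d+1)w_1w_dw_{d+1}}+\frac{3\sqrt3}8\sum_{d\ge2\text{ even}}6^{1-d}\sqrt{dw_1}\,w_d .$$
We estimate these terms using $w_1+w_3\le1/4$.
\begin{itemize}
\item The first term and the term $d=2$ of the first sum add up to at most $0.0637\sqrt{w_1w_2}\le0.0035w_1+0.29w_2$.
\item The term $d=3$ of the first sum is at most $\sqrt{w_1w_+}/216\le0.0005w_1+0.011w_+$.
\item The term $d=2$ of the second sum is at most $0.08w_2$.
\item The terms with $d\ge4$ in both sums add up to at most $0.005w_+$.
\end{itemize}
Thus
\begin{equation}\label{eqmixed}
3\langle\ell,\ell,g\rangle+3\langle\ell,g,g\rangle\le0.004w_1+0.37w_2+0.02w_+.
\end{equation}

\emph{Step 3: the last term.} Put $\theta=12/25$ and $\|a\|^2=\sum_S\theta^{|S|}\hat a(S)^2$. We claim that $|\langle a,b,c\rangle|\le\|a\|\|b\|\|c\|$ for all functions $a,b,c$. Write $a=a_0+\chi_xa_1$, where $a_0,a_1$ do not depend on $x$, so that $\|a\|^2=\|a_0\|^2+\theta\|a_1\|^2$. Do the same for $b$ and $c$. By induction on $|V|$, it suffices to show that the form
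$$\alpha_0\beta_0\gamma_0+\tfrac{25}{72}(\alpha_0\beta_1\gamma_1+\alpha_1\beta_0\gamma_1+\alpha_1\beta_1\gamma_0)+\tfrac{125}{192}\alpha_1\beta_1\gamma_1$$
is at most $1$ on unit vectors $\alpha,\beta,\gamma\in\mathbb R^2$. Here $\frac{25}{72}=\frac16\theta^{-1}$ and $\frac{125}{192}=\frac{\sqrt3}8\theta^{-3/2}$.

By Banach's theorem \cite{Ban}, a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. So we may take $\alpha=\beta=\gamma=(s,t)$ with $s,t\ge0$. Since $(1+s)s\le2$ and $(1+s)t\le1.3$, the value is
$$s+t^2\Big(\frac s{24}+\frac{125t}{192}\Big)\le s+\frac{t^2}{1+s}=1,$$
as claimed. By \eqref{eqhof}, $\|g\|^2\le\theta^3\big(\mu(1-\mu)-w_1+\frac{13}{12}w_2\big)\le\theta^3u$. Using $\sqrt u\le(u+0.1444)/0.76$, we obtain
\begin{equation}\label{eqcubic}
\langle g,g,g\rangle\le0.0368\,u^{3/2}\le0.0485\,u(u+0.1444).
\end{equation}

\emph{Step 4: summing up.} In the sum of \eqref{eqquad} and \eqref{eqmixed}, the coefficient of $w_1$ is $-c$, where $c=\frac{35}{72}\mu-0.004>0$. For $\mu\ge0.31$, the coefficients of $w_2$ and $w_+$ are at most $3c$ and $9c/16$. By \eqref{eqhof}, we may therefore replace $w_1$ by $w^*$ and drop $w_2$ and $w_+$. Adding \eqref{eqcubic}, we get
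$$\Phi_3(\G)+\frac9{343}\sum_xI_x^3\le\Psi(\mu):=\frac{11}{18}\mu^2-\frac{59}{54}\mu^3+0.004w^*+0.0485\,u(u+0.1444).$$
On $[0.31,3/7]$ we have $u\ge0$, $|u'|\le16/7$ and $u''=-32/3$, which gives $\Psi''<-1/3$. Also, $\Psi(0.35)<0.03042$ and $|\Psi'(0.35)|<0.003$. Hence $\Psi<0.03042+\frac32\cdot0.003^2<0.0305$. This proves \eqref{eqinf} and the first statement.

Finally, let $\{a,b\}$ be an edge. Every member of $\G^c$ meets $\{a,b\}$, so we may add to $\G^c$ all sets containing $\{a,b\}$. Let $\alpha$ be the $\mu_p$-measure of $\{A\subset V\setminus\{a,b\}:A\cup\{a\}\in\G^c\}$. Define $\beta$ in the same way for $b$, and put $\sigma=\alpha+\beta$. In a good covering, the traces of $A_1,A_2,A_3$ on $\{a,b\}$ are, up to order, $(ab,a,b)$, $(a,a,b)$ or $(a,b,b)$. If $\sigma\le0.76$, then Lemma~\ref{lemneg} gives
$$\Phi_3(\G)\le\frac{\alpha\beta(6+3\sigma)}{49}\le\frac{\sigma^2(6+3\sigma)}{196}<0.0247.$$
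If $\sigma>0.76$, then $\mu=(9+12\sigma)/49>0.31$. Moreover, $I_a=p+(1-p)\alpha-p\beta$ and symmetrically for $I_b$, so $I_a+I_b=(6+\sigma)/7$. Now \eqref{eqinf} gives $\Phi_3(\G)\le0.0305-\frac{18}{343}(6.76/14)^3<0.0247$.
\end{proof}

\subsection{Resampling}

Let $m\ge4$, and let $\G$ be an $(m-1)$-wise union complex with $\Phi_m(\G)>0$. From now on, $\E$ denotes the average over all \emph{good} coverings. Given a good covering and $i\ne j$, put
$$\LL_{ij}:=\{Z\subset B_j:(B_i\setminus B_j)\cup Z\in\G\},\qquad\gamma_j:=2^{-(m-1)}\prod_{i\ne j}d(\LL_{ij})^{-1}.$$
For fixed $j$, the $m-1$ complexes $\LL_{ij}$ on $B_j$ are cross-union, since otherwise $m-1$ faces would cover $V$. Thus $\gamma_j\ge1$.

We call the index $j$ \emph{tight} if $\gamma_j<8/3$. By Lemma~\ref{lemcross}, there is then a unique $x_j\in B_j$ used by none of the $\LL_{ij}$. Since $B_i\cap B_j\in\LL_{ij}$, the element $x_j$ lies in no $B_i$ with $i\neq j$.

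Let $\G_j$ be the complex on $V\setminus B_j$ formed by the faces of $\G$ that avoid $B_j$. It is $(m-2)$-wise union, and $\Phi_{m-1}(\G_j)>0$.

\begin{lem}\label{lemrec}
We have $\displaystyle\Phi_m(\G)\cdot\E\sum_{j=1}^m\frac{\gamma_j}{\Phi_{m-1}(\G_j)}\le\frac m{2^{m-1}}\,\mu_{p_m}(\G^c)$.
\end{lem}

\begin{proof}
Take a uniformly random covering and condition on $B_j$. The sets $B_i\setminus B_j$, $i\ne j$, form a uniformly random covering of $V\setminus B_j$. The sets $B_i\cap B_j$ are uniform subsets of $B_j$, independent of these and of each other.

Let $B_j$ be a face. With probability $\Phi_{m-1}(\G_j)$, all the sets $B_i\setminus B_j$ are faces. Given such sets, the covering is good with probability $2^{-(m-1)}/\gamma_j$. Consider the random variable that equals $2^{m-1}\gamma_j/\Phi_{m-1}(\G_j)$ on good coverings and $0$ on the others. We have shown that its conditional mean is at most $1$, and it vanishes if $B_j$ is not a face. So its mean is at most $\Pr(B_j\in\G)=\mu_{p_m}(\G^c)$. Sum over $j$.
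\end{proof}

We also need a gain when all indices are tight but the $x_j$ do not form a clique. For this we resample on two faces at once. Fix a good covering and a pair $\{i,j\}$, and put $U=B_i\cup B_j$. The \emph{$\{i,j\}$-fibre} of the covering consists of the good coverings with the same $B_i$, the same $B_j$, and the same $B_k\setminus U$ for all $k\ne i,j$. For such $k$, put
$$\M_k:=\{Z\subset U:(B_k\setminus U)\cup Z\in\G\}.$$
We call the pair $\{i,j\}$ \emph{loose} if
$$d(\LL_{ij})\,d(\LL_{ji})\prod_{k\ne i,j}d(\M_k)\le2^{-(3m-4)}.$$
This property depends only on the $\{i,j\}$-fibre.

\begin{lem}\label{lemloose}
\begin{enumerate}
\item[(i)] If $i$ and $j$ are tight and $\{x_i,x_j\}$ is not an edge, then $\{i,j\}$ is loose.
\item[(ii)] If $\{i,j\}$ is loose, then the average of $\ln\gamma_i+\ln\gamma_j$ over the $\{i,j\}$-fibre is at least $(m-2)\ln2$.
\end{enumerate}
\end{lem}

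\begin{proof}
(i) For $k\ne i,j$, let $\mathcal N_k=\M_k\cap2^{B_i}$, which contains $\LL_{ki}$. The complexes $\LL_{ji}$ and $\mathcal N_k$, $k\ne i,j$, are cross-union on $B_i$. As $i$ is tight, Lemma~\ref{lemcross}(ii) applies to them and gives an unused element. This element is also unused by all $\LL_{ki}$ with $k\neq i$, so it is $x_i$. Thus no $\M_k$ uses $x_i$, and by symmetry none uses $x_j$.

Since $\{x_i,x_j\}$ is a face, the $m-2$ complexes $\M_k$ are cross-union on $U\setminus\{x_i,x_j\}$. Otherwise $m-1$ faces would cover $V$. By Lemma~\ref{lemcross}(i), their densities on $U$ satisfy $\prod_kd(\M_k)\le4^{-(m-2)}2^{-(m-2)}$. Finally, $d(\LL_{ij})$ and $d(\LL_{ji})$ are at most $1/2$.

(ii) Take a uniformly random covering in the fibre, and fix $k\ne i,j$. Then $Z=B_k\cap U$ is uniform in $\M_k$. Given $Z\setminus B_i$, the set $Z\cap B_i$ is uniform in $\LL_{ki}$. So the mean of $\ln|\LL_{ki}|$ is the conditional entropy $H(Z\cap B_i\mid Z\setminus B_i)$. Likewise, the mean of $\ln|\LL_{kj}|$ is
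$$H(Z\cap B_j\mid Z\setminus B_j)\le H(Z\cap B_j)\le H(Z\setminus B_i)+|B_i\cap B_j|\ln2.$$
The two means add up to at most $\ln|\M_k|+|B_i\cap B_j|\ln2$. In other words, the mean of $\ln d(\LL_{ki})+\ln d(\LL_{kj})$ is at most $\ln d(\M_k)$. Sum over $k$ and use the definition of a loose pair.
\end{proof}

We apply (ii) in the following form. Give each pair a weight $\lambda_{ij}\ge0$ that depends only on the $\{i,j\}$-fibre and vanishes if the pair is not loose. Put $\Lambda_j=\sum_{i\ne j}\lambda_{ij}$ and $\kappa=\frac{m-2}2\ln2$. Then
\begin{equation}\label{eqweights}
\E\sum_j\Lambda_j(\ln\gamma_j-\kappa)\ge0.
\end{equation}

\subsection{Proof of Theorem~\ref{thmcx}}

We may assume $\Phi_m(\G)>0$. Then all singletons are faces, and $\G^c$ is non-trivial. We begin with $m=4$, which splits into two cases.

\medskip
\noindent\textbf{Case 1: $m=4$ and $\G$ has a clique $K=\{a,b,c\}$.}
For $x\in K$, let $\LL_x=\{Z\subset V\setminus K:Z\cup\{x\}\in\G\}$. These three complexes are cross-union. Every element of $V\setminus K$ is used by one of them, since otherwise it would extend $K$ to a clique of size $4$. By Lemma~\ref{lemcross}, their densities have product at most $3/64$ and sum at most $3/2$. Put $\alpha_x=\mu_{7/15}(\LL_x^c)$. Lemma~\ref{lembias}(i) gives
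$$\alpha_a\alpha_b\alpha_c\le(3/64)^{\log_2(15/7)}<0.035,\qquad\alpha_a+\alpha_b+\alpha_c\le3/2.$$
In a good covering, each $B_i$ contains at most one element of $K$. There are $24$ patterns on $K$ in which one $B_i$ misses $K$, and for each $x\in K$ there are $12$ patterns in which $x$ is covered twice. By Lemma~\ref{lemneg},
$$\Phi_4(\G)\le15^{-3}\alpha_a\alpha_b\alpha_c\big(24+12(\alpha_a+\alpha_b+\alpha_c)\big)<\frac{1.47}{15^3}<\frac{24}{15^4}=t_4.$$

\medskip
\noindent\textbf{Case 2: $m=4$ and $\G$ has no clique of size $3$.}
Call an index $j$ \emph{rich} if $V\setminus B_j$ contains an edge. Put $R_j=1.23$ if $j$ is rich, and $R_j=1$ otherwise. By Lemma~\ref{lemthree}, $\Phi_3(\G_j)\le0.0305/R_j$. We shall show that
\begin{equation}\label{eqgoal}
\E\sum_jR_j\gamma_j\ge7.84.
\end{equation}
This suffices, because Lemmas~\ref{lemdt} and~\ref{lemrec} then give
$$\Phi_4(\G)\le\frac{0.0305\cdot0.2431}{2\cdot7.84}<0.000473<\frac{24}{15^4}.$$

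Give a loose pair the weight $1.08$ if both its indices are rich, and $2/3$ otherwise. These weights depend only on the corresponding fibres. Define the \emph{score} of $j$ to be
$$s_j:=R_j\gamma_j-\Lambda_j\ln(\gamma_j/2).$$
By \eqref{eqweights}, inequality \eqref{eqgoal} will follow if the scores add up to at least $7.84$ in every good covering. Fix one.

We have $\Lambda_j\le3.24$ for rich $j$, and $\Lambda_j\le2$ for the others. In both cases $\Lambda_j\le8R_j/3$, so $s_j$ is increasing in $\gamma_j$ for $\gamma_j\ge8/3$. With $\eta=\ln(4/3)<0.2877$, we get
$$s_j\ge8R_j/3-\eta\Lambda_j\qquad\text{if $j$ is not tight.}$$
For tight $j$ we use $s_j\ge h_{R_j}(\Lambda_j)$, where
$$h_R(\Lambda):=\min_{\gamma\ge1}\big(R\gamma-\Lambda\ln(\gamma/2)\big)=\begin{cases}R+\Lambda\ln2,&\Lambda\le R,\\ \Lambda\big(1+\ln(2R/\Lambda)\big),&\Lambda\ge R.\end{cases}$$
This function is concave in $\Lambda$ and increasing in $R$, and
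\begin{gather*}
h_1(0)=1,\qquad h_1(2/3)>1.46,\qquad h_1(4/3)>1.87,\qquad h_1(2)=2,\\
h_{1.23}(1.08)>1.97,\qquad h_{1.23}(1.74)>2.34,\qquad h_{1.23}(3.24)>2.347.
\end{gather*}

Let $t$ be the number of tight indices. Let $\Gamma$ be the graph on the tight indices in which $i$ and $j$ are adjacent if $\{x_i,x_j\}$ is an edge of $\G$. It is triangle-free. By Lemma~\ref{lemloose}(i), non-adjacent vertices of $\Gamma$ form a loose pair. If $i$ and $j$ are adjacent, then both other indices are rich, since $x_i$ lies only in $B_i$ and $x_j$ only in $B_j$.

Whenever $i$ is tight and $j$ is not, move the amount $\eta\lambda_{ij}$ from the score of $i$ to the score of $j$. The new scores satisfy the following bounds.
\begin{enumerate}
\item[(a)] A non-tight index has score at least $2.666-0.192(3-t)$. If it is rich, its score is at least $3.28-0.311(3-t)$.
\item[(b)] A tight index with $d=0,1,2,3$ non-neighbours in $\Gamma$ has score at least $1$, $1.46$, $1.79$, $2$, respectively.
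\item[(c)] If $t\ge3$, then a rich tight index with a rich non-neighbour in $\Gamma$ has score at least $1.97$. If $t=4$, then a rich index with $\Lambda_j\ge2$ has score at least $2.34$.
\end{enumerate}

Indeed, in (a) only the pairs formed with the $3-t$ other non-tight indices are left uncompensated. In (b) we have $\Lambda_j\ge2d/3$, and the score is at least $h_{R_j}(\Lambda_j)-\eta(\Lambda_j-2d/3)$. For $d\le2$ it is enough, by concavity, to check this expression at $\Lambda_j=2d/3$ and at the largest possible $\Lambda_j$, which is $2$ or $3.24$. For $d=3$ nothing is moved and $\Lambda_j\ge2$. In the first part of (c), either nothing is moved and $\Lambda_j\ge1.08$, or at most $0.311$ is moved and $\Lambda_j\ge1.74$. In the second part nothing is moved.

We now go through all triangle-free graphs $\Gamma$. Note that if $\Gamma$ has an edge, then every non-tight index is rich.
\[
\begin{array}{c|l|l}
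t&\Gamma&\text{lower bound on the total score}\\ \hline
0&\text{empty}&4\cdot2.09=8.36\\
1&\text{one vertex}&1+3\cdot2.282=7.846\\
2&\text{no edge}&2\cdot1.46+2\cdot2.474=7.868\\
2&\text{one edge}&2\cdot1+2\cdot2.969=7.938\\
3&\text{no edge}&3\cdot1.79+2.666=8.036\\
3&\text{one edge}&2\cdot1.46+1.79+3.28=7.99\\
3&\text{two edges}&1+2\cdot1.97+3.28=8.22\\
4&\text{no edge}&4\cdot2=8\\
4&\text{one edge}&2\cdot1.79+2\cdot2.34=8.26\\
4&\text{a star with two or three edges}&1+3\cdot2.34=8.02\\
4&\text{contains two disjoint edges}&4\cdot1.97=7.88
\end{array}
\]
Bound (c) is used in four rows. For $t=3$ and two edges, the ends of the path are rich and non-adjacent. For $t=4$ and one edge, the two isolated vertices are rich and lie in three loose pairs each. For a star, the three indices other than the centre are rich and pairwise non-adjacent. In the last row all indices are rich, and each has a non-neighbour because $\Gamma$ is triangle-free.

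All the totals exceed $7.84$. This proves \eqref{eqgoal} and completes the case $m=4$.

\medskip
\noindent\textbf{Case 3: $m\ge5$.}
By induction, $\Phi_{m-1}(\G_j)\le t_{m-1}$. Put $p=p_m$ and $\rho=\log_2(1/p)$. Theorem~\ref{thmbd} and Lemma~\ref{lembias}(i) give
$$\mu_p(\G^c)\le\big((m+1)2^{-m}\big)^\rho=(m+1)^\rho p^m.$$
Since $t_m/t_{m-1}=m\,2^{-(m-1)}p^{m-1}(1-p)$, Lemma~\ref{lemrec} yields
\begin{equation}\label{eqstep}
\frac{\Phi_m(\G)}{t_m}\cdot\E\sum_j\gamma_j\le(m+1)^\rho\,\frac p{1-p}<m+1.2.
\end{equation}
To check the last inequality, note that the middle expression is below $6.13$ for $m=5$ and below $7.1$ for $m=6$. For $m\ge7$ it is at most $(m+1)\exp\big(\log_2(m+1)/(2^m-2)\big)<m+1.2$.

Give every loose pair the weight $\lambda=1.8/(m-2)$, and put $s_j=\gamma_j-\Lambda_j(\ln\gamma_j-\kappa)$. By \eqref{eqweights} and \eqref{eqstep}, it remains to show that $\sum_js_j\ge m+1.2$ in every good covering.

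If $j$ lies in no loose pair, then $s_j=\gamma_j\ge1$. Otherwise $\lambda\le\Lambda_j\le2.4$. The function $\Lambda\mapsto\min_{\gamma\ge1}\big(\gamma-\Lambda(\ln\gamma-\kappa)\big)$ is concave. Its value at $\lambda$ is $1+0.9\ln2>1.6$, and its value at $2.4$ is $2.4(1+\kappa-\ln2.4)>2.4$. So $s_j>1.6$ in this case. Hence $\sum_js_j>m+1.2$ whenever some pair is loose.

Suppose that no pair is loose. If all indices were tight, then $\{x_1,\ldots,x_m\}$ would be a clique by Lemma~\ref{lemloose}(i), contrary to our assumption. So some $\gamma_j$ is at least $8/3$, and $\sum_js_j\ge m+5/3$. This completes the proof of Theorem~\ref{thmcx}, and with it the proof of Theorem~\ref{thmmain}. \qed

\end{document}
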